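# A short proof of global regularity for two-dimensional two-phase Navier–Stokes flow with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gancedo, García-Juárez and Luna-Velasco proved global well-posedness, and persistence of $C^{1+\gamma}$ interfaces, for the two-dimensional inhomogeneous Navier–Stokes equations with nonnegative density and initial velocity in $\dot H^\sigma$, $\sigma>\gamma$. They treated constant viscosity on the plane and small viscosity contrast on the torus. We give one short, self-contained proof of both theorems. It needs no linearized problem, interpolation spaces, logarithmic inequalities, exponential decay or contour integrals.

## 1. Introduction

### 1.1 The theorem

On $\Omega=\mathbb R^2$ or $\Omega=\mathbb T^2=\mathbb R^2/\mathbb Z^2$, consider
$$
D_t\rho=D_t\mu=0,\qquad \rho D_tu=\operatorname{div}(\mu\mathbb Du-PI),\qquad \operatorname{div}u=0, \tag{1}
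$$
where $D_t=\partial_t+u\cdot\nabla$ and $\mathbb Du=\nabla u+\nabla u^{T}$. We write $\dot f=D_tf$, $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|=\|\cdot\|_2$, and $[\cdot]_\gamma$ for the Hölder seminorm.

A *weak solution* consists of bounded $\rho,\mu\ge0$ and a divergence-free $u\in L^2_{\rm loc}([0,\infty);H^1_{\rm loc})$. They satisfy the conservative form of (1) in distributions, with data $(\rho_0,\mu_0,\rho_0u_0)$ and with divergence-free test fields in the momentum equation. They also satisfy, for a.e. $t$,
$$
\|\sqrt\rho\,u(t)\|^2+\int_0^t\|\sqrt\mu\,\mathbb Du\|^2\le E_0:=\|\sqrt{\rho_0}\,u_0\|^2. \tag{2}
$$

On the plane we use one of two conditions:

- **(A)** $(1+|x|^2)\rho_0\in L^1$.
- **(B)** There are $R_0,c_0>0$ with $\int_{B_{R_0}(x)}\rho_0\ge c_0$ for all $x$.

**Theorem.** *Let $0<\gamma<\sigma<1$, $0\le\rho_0\le M$ and $\rho_0\not\equiv0$. Let $u_0$ be divergence free with $E_0<\infty$. Assume one of the following.*

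- **(I)** *$\Omega=\mathbb R^2$, $\mu_0=1$, $u_0\in\dot H^\sigma$, and (A) or (B) holds.*
- **(II)** *$\Omega=\mathbb T^2$, $u_0\in H^\sigma$, and $D_0$ is a $C^{1+\gamma}$ domain. For a constant $\bar\mu>0$, the function $\mu_0/\bar\mu$ has $\gamma$-Hölder seminorm at most $L$ on $D_0$ and on $\mathbb T^2\setminus\overline{D_0}$, and $\|\mu_0/\bar\mu-1\|_\infty\le\delta$. Here $\delta>0$ depends only on $\gamma,\sigma,D_0,\bar\mu,L,M,\int\rho_0$ and $\|u_0\|_{H^\sigma}$.*

*Then there is a global weak solution with the following properties.*

1. *It satisfies*
$$
\sup_{t>0}\Big(t^{1-\sigma}\|\nabla u\|^2+t^{2-\sigma}\|\sqrt\rho\,\dot u\|^2\Big)+\int_0^\infty\Big(t^{1-\sigma}\|\sqrt\rho\,\dot u\|^2+t^{2-\sigma}\|\nabla\dot u\|^2\Big)dt<\infty. \tag{3}
$$
2. *For every $T<\infty$, $\nabla u\in L^1(0,T;L^\infty)$. If $X$ is the flow of $u$, then $\rho\circ X=\rho_0$ and $\mu\circ X=\mu_0$.*
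3. *In case (I), $[\nabla u]_\gamma\in L^1(0,T)$. In case (II), the same holds for the seminorms on $D(t)=X(t,D_0)$ and on $\mathbb T^2\setminus\overline{D(t)}$.*
4. *$\partial D(t)\in C([0,T];C^{1+\gamma})$. In case (I), $D_0$ may be any bounded $C^{1+\gamma}$ domain.*

*It is the only weak solution such that $\nabla u\in L^1(0,T;L^\infty)$, $\dot u\in L^1_{\rm loc}((0,\infty)\times\Omega)$ and $\sqrt\rho\,\dot u\in L^1(\tau,T;L^2)$ for all $0<\tau<T$.*

Case (I) contains Theorem 1.1 and Remark 1.2 of [GGL], whose exponent $\gamma+s$ is our $\sigma$. Case (II) contains their Theorem 1.4. Indeed, if $\rho_0$ is piecewise $C^\gamma$, so is $\mu_0=\tilde\mu(\rho_0)$, and property 2 gives $\mu=\tilde\mu(\rho)$. Case (II) is slightly more general, since it needs no regularity of $\rho_0$.

As in those statements, uniqueness is asserted within a regularity class, and our class contains theirs. Uniqueness among all weak solutions is not addressed. The condition $\rho_0\not\equiv0$, implicit in their Theorem 1.4, is necessary for uniqueness. Their energy inequality is printed with a factor 2 before the dissipation, but the identity they derive gives (2).

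### 1.2 Previous results

The density patch problem is due to Lions [Li].

For constant viscosity, Paicu, Zhang and Zhang [PZZ] treated $H^\sigma$ velocities without vacuum. Danchin and Mucha [DM] allowed vacuum for $H^1$ velocities on the torus and on bounded domains. Hao, Shao, Wei and Zhang [HSWZ] did so on the plane, and introduced (A) and (B). For the particular density $\rho_0=\mathbf 1_D$, Škondrić and Violini [SV] have since reached critical Besov data, and Violini [Vi] has proved uniqueness for $L^2$ data.

For small viscosity contrast, the basic estimates are due to Desjardins [De]. Interface regularity without vacuum was proved by Paicu and Zhang [PZ], and in $C^{1+\gamma}$ by Gancedo and García-Juárez [GG1, GG2]; see also [LZ]. Peng and Wang [PW] recently obtained weighted energy estimates with vacuum and $L^2$ data, without Lipschitz bounds or uniqueness.

To my knowledge, [GGL] contains the only previous proof of its two theorems.

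### 1.3 What is new

The contribution is the proof, which simplifies four steps.

| Step | In [GGL] | Here |
|---|---|---|
| Fractional data | Linearized system, real and Stein–Weiss interpolation | One energy estimate for $u$ minus the low frequencies of $u_0$ (Lemma 2) |
| Large times | Three exponential decay estimates | Cauchy–Schwarz in (3) |
| Viscosity jump | The interface analysis of [GG1], which rests on [GG2], and a logarithmic inequality | The chain rule and Campanato's criterion (Lemma 6) |
| Uniqueness | A dual problem with Osgood's lemma on $\mathbb R^2$, and a twisted divergence equation on $\mathbb T^2$ | One Gronwall argument for both cases, using that the divergence defect is a Jacobian |

Several ingredients are borrowed, and are proved below in the form needed. The estimates for $\dot u$ follow Hoff [Ho], with the pressure treated as in [De, LSZ]. Lemma 4 and its propagation are essentially from [HSWZ]. Transporting a defining function comes from [BC], and comparison with layered functions is familiar from [LN]. Lemma 6 is a version, for the Beurling transform, of the piecewise Hölder bounds in [MOV, GG2]. Comparing two solutions along their flows, with a divergence correction, follows [DM].

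### 1.4 Tools

We use the standard Sobolev, Poincaré, Gagliardo–Nirenberg, Moser and Calderón–Zygmund inequalities, McShane's extension of Lipschitz functions on metric spaces, and transport by Lipschitz vector fields. We also use two classical facts.

**Campanato's criterion** [Ca]. Let $R$ be continuous on $\mathbb T^2$. If its mean oscillation on every ball of radius $r\le1/8$ is at most $\Gamma r^\gamma$, then $[R]_\gamma\le C\Gamma$.

**Wente's inequality** [We]. For vector fields, with $(\nabla v)_{ij}=\partial_jv_i$, put
$$
\{v,w\}=\operatorname{tr}(\nabla v\operatorname{adj}\nabla w)=\operatorname{div}v\operatorname{div}w-\operatorname{tr}(\nabla v\nabla w).
$$
This is the sum of the Jacobians of $(v_1,w_2)$ and $(w_1,v_2)$. Whenever the integrand is integrable,
$$
\Big|\int f\,\{v,w\}\Big|\le C\|\nabla f\|\,\|\nabla v\|\,\|\nabla w\|. \tag{4}
$$
This form follows from the one for test functions on $\mathbb R^2$ by approximation and truncation of $f$, and on $\mathbb T^2$ by a partition of unity. If $X$ is bi-Lipschitz with $\det\nabla X=1$, then $\{v,w\}\circ X=\{v\circ X,w\circ X\}$.

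Finally, we need classical local solvability. Its proof is recalled in the appendix.

**Proposition 1.** *Let $u_0\in H^\infty$ be divergence free, and let $\rho_0,\mu_0$ be smooth and positive. On $\mathbb R^2$, assume that $\mu_0=1$ and that $\rho_0$ is constant outside a compact set. Then (1) has a smooth solution on an interval $[0,T^*)$, with $u\in C^\infty([0,T^*);H^\infty)$. The pressure and its derivatives are bounded, locally uniformly in time. If $T^*<\infty$, then $\int_0^{T^*}(\|\nabla u\|_\infty^2+\|\dot u\|^2)=\infty$.*

Dividing the momentum equation by $\bar\mu$, we assume $\bar\mu=1$. We put $\nu=\mu-1$, so that $|\nu|\le\delta\le\frac12$.

## 2. Energy estimates

In Sections 2–4 solutions are those of Proposition 1, and time integrals are restricted to $t<T^*$. No constant depends on $T^*$ or on $\inf\rho$. In this section, constants depend only on $\sigma$ and on upper bounds for $\rho$ and $E_0$. Put
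$$
a=\|\nabla u\|,\qquad b=\|\sqrt\rho\,\dot u\|,\qquad c=\|\nabla\dot u\|.
$$
Testing with $u$ gives (2) with equality. Since $\|\mathbb Du\|^2=2a^2$, we have $\int a^2dt\le E_0$.

### 2.1 The Stokes structure

Identify $\mathbb R^2$ with $\mathbb C$, and let $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. The Beurling transform $\mathcal B=4\partial^2\Delta^{-1}$ satisfies $\mathcal B\bar\partial=\partial$. It is bounded on $L^q$ for $1<q<\infty$, has norm one on $L^2$, and annihilates constants on $\mathbb T^2$.

Let $\omega=\operatorname{curl}u$ and $s=2\bar\partial u$. Then
$$
\mathbb Du=\begin{pmatrix}\operatorname{Re}s&\operatorname{Im}s\\ \operatorname{Im}s&-\operatorname{Re}s\end{pmatrix},\qquad \mathcal Bs=2\partial u=i\omega.
$$
Thus $\nabla u$ is a real-linear function of $(\omega,s)$, and $|\nabla u|\le|\omega|+|s|$. The momentum equation reads
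$$
\rho\dot u=2\partial(\mu s)-2\bar\partial P=2\bar\partial F,\qquad F:=i\omega+\mathcal B(\nu s)-P.
$$
Set $G=\operatorname{Im}F$, $P_1=\operatorname{Re}\mathcal B(\nu s)$ and $P_2=-\operatorname{Re}F$. Then
$$
\omega=G-\operatorname{Im}\mathcal B(\nu s),\qquad s=i\,\overline{\mathcal B\omega},\qquad P=P_1+P_2, \tag{5}
$$
$$
\|\nabla G\|_q+\|\nabla P_2\|_q\le C_q\|\rho\dot u\|_q\qquad(2\le q<\infty). \tag{6}
$$

We have $\|G\|\le Ca$, and $G$ has mean zero on the torus. Hence $\|G\|_4^2\le Cab$. If $\delta$ is below an absolute constant, (5) gives $\|\nabla u\|_4^2+\|P_1\|_4^2\le Cab$. Using Hölder's inequality for $P_1$ and (4) for $P_2$, we obtain
$$
\|\nabla u\|_4^2\le Cab,\qquad \Big|\int P\{u,v\}\Big|\le Cab\,\|\nabla v\|. \tag{7}
$$

### 2.2 The fractional regularity of the data

**Lemma 2.** $\displaystyle\int t^{-\sigma}a^2\,dt\le C\|u_0\|_{\dot H^\sigma}^2$.

*Proof.* Fix $t>0$, and let $v$ be the part of $u_0$ with frequencies $|k|\le t^{-1/2}$. By Cauchy–Schwarz in frequency, $t\|\nabla v\|_\infty^2\le C\|\nabla v\|^2$.

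Put $y(\tau)=\|\sqrt\rho\,(u-v)(\tau)\|^2$ and test the momentum equation with $u-v$:
$$
y'+\int\mu\,\mathbb Du:\mathbb D(u-v)=-2\int\rho\,(u\cdot\nabla v)\cdot(u-v)\le\frac yt+tE_0\|\nabla v\|_\infty^2.
$$
Thus $y'+\frac12a^2\le y/t+C\|\nabla v\|^2$. Gronwall's lemma on $(0,t)$ gives
$$
\int_0^ta^2\le C\big(\|u_0-v\|^2+t\|\nabla v\|^2\big)\le C\int\min(1,t|k|^2)\,|\hat u_0(k)|^2\,dk,
$$
with a sum over $k$ on the torus. Multiply by $t^{-1-\sigma}$, integrate over $t>0$, and use Fubini's theorem on both sides. ∎

### 2.3 The weighted estimates

**Proposition 3.** *The quantity in (3) is at most $C\|u_0\|^2_{\dot H^\sigma}$.*

*Proof.* As $\nabla u$ is a trace-free $2\times2$ matrix, $(\nabla u)^2=-\frac12\{u,u\}I$. Hence
$$
\nabla\dot u=D_t\nabla u-\tfrac12\{u,u\}I,\qquad \operatorname{div}\dot u=-\{u,u\},\qquad D_t\{u,u\}=2\{u,\dot u\}.
$$
In particular $D_t\mathbb Du=\mathbb D\dot u-(\operatorname{div}\dot u)I$. Integration by parts then gives $\|D_t\mathbb Du\|^2=2c^2$.

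Put
$$
S=\mu\mathbb Du-PI,\qquad A=\tfrac12\|\sqrt\mu\,\mathbb Du\|^2\simeq a^2,\qquad \Pi=\int P\{u,u\}.
$$
Testing $\rho\dot u=\operatorname{div}S$ with $\dot u$ gives
$$
\tfrac12A'+b^2=-\Pi. \tag{8}
$$
Applying $D_t$ to the same equation gives $\rho\ddot u=\operatorname{div}(\dot S-S\nabla u^T)$. Test this with $\dot u$:
$$
\tfrac12(b^2)'+\tfrac12\int\mu|D_t\mathbb Du|^2=-\int\dot P\{u,u\}+\int P\{u,\dot u\}+\int\mu\,\mathbb Du:(\nabla\dot u\nabla u).
$$
The first term on the right equals $-\Pi'+2\int P\{u,\dot u\}$. By (7), $(\frac12b^2+\Pi)'+\frac12c^2\le Cabc$, so
$$
(\tfrac12b^2+\Pi)'+\tfrac14c^2\le CAb^2. \tag{9}
$$

Also by (7), $|\Pi|\le\frac14b^2+C_1A^2$. Therefore $Y=\frac12b^2+\Pi+(C_1+1)A^2$ satisfies
$$
\tfrac14b^2+A^2\le Y\le\tfrac34b^2+CA^2.
$$
Now (8) and (9) give
$$
A'+2Y\le CA^2,\qquad Y'+\tfrac14c^2\le CAY.
$$
For $Z=2t^{1-\sigma}A+t^{2-\sigma}Y$ it follows that
$$
Z'+2t^{1-\sigma}Y+\tfrac14t^{2-\sigma}c^2\le CAZ+2t^{-\sigma}A.
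$$
Since $Z(0)=0$ and $\int A\,dt\le E_0/2$, Gronwall's lemma and Lemma 2 finish the proof. ∎

## 3. Vacuum and approximation

### 3.1 A weighted inequality

Let $Q$ be a ball or the torus, and let $0\le\varrho\le M$ with $\int_Q\varrho>0$. The mean $f_Q$ of a function satisfies
$$
|f_Q|\int_Q\varrho\le\Big|\int_Q\varrho f\Big|+M\int_Q|f-f_Q|.
$$
So Poincaré's inequality gives
$$
\|f\|_{H^1(Q)}\le C\Big(\Big|\int_Q\varrho f\Big|+\|\nabla f\|_{L^2(Q)}\Big), \tag{10}
$$
where $C$ depends only on $M$, the size of $Q$ and a lower bound for $\int_Q\varrho$.

**Lemma 4.** *Let $0\le\varrho\le M$, $\varrho\not\equiv0$, satisfy (A) or (B) on $\mathbb R^2$. Put $\|f\|_\varrho=\|\sqrt\varrho f\|+\|\nabla f\|$. For $2\le q<\infty$,*
$$
\|f\|_{L^2(B_1)}+\|\varrho f\|_q\le C\|f\|_\varrho. \tag{11}
$$
*Besides $q$ and $M$, the constant depends only on $R_0,c_0$ in case (B). In case (A) it depends on the second moment and on a lower bound for the mass in a fixed ball.*

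*Moreover, divergence-free test fields are dense among the divergence-free fields with $\|v\|_\varrho<\infty$.*

*Proof.* In case (B), square (10) and sum over a lattice of balls. This shows that $\|\cdot\|_\varrho$ is equivalent to the $H^1$ norm, and both claims follow.

In case (A), (10) gives $\|f\|_*:=\|f\|_{L^2(B_1)}+\|\nabla f\|\le C\|f\|_\varrho$. The means of $f$ on $B_{2^{j-1}}$ and $B_{2^j}$ differ by at most $C\|\nabla f\|$. The Sobolev–Poincaré inequality and (A) therefore give, for $j\ge1$,
$$
\big\||f|^q\big\|_{L^3(B_{2^j})}\le C2^{2j/3}j^q\|f\|_*^q,\qquad \|\varrho\|_{L^{3/2}(B_{2^j}\setminus B_{2^{j-1}})}\le C2^{-4j/3}.
$$
Summing over $j$ yields $\int\varrho|f|^q\le C\|f\|_*^q$. This proves (11), and shows that $\|\cdot\|_\varrho$ and $\|\cdot\|_*$ are equivalent.

For the density claim, restrict the frequencies of $v$ to large annuli. This gives divergence-free $H^1$ fields, and hence divergence-free test fields, whose gradients tend to $\nabla v$ in $L^2$. It remains to approximate a constant field, which we write as $\nabla^\perp\ell$ with $\ell$ linear. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The test field
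$$
\nabla^\perp\big(\chi(\log|x|/\log R)\,\ell(x)\big)
$$
equals $\nabla^\perp\ell$ on $B_R$, and its gradient has $L^2$ norm $O((\log R)^{-1/2})$. ∎

### 3.2 Smooth data

**Velocity.** Let $u_0^n$ be the part of $u_0$ with frequencies $1/n\le|k|\le n$ on the plane, or $|k|\le n$ on the torus. Then $\|u_0^n\|_{\dot H^\sigma}\le\|u_0\|_{\dot H^\sigma}$, $u_0^n\to u_0$ in $L^2_{\rm loc}$, and
$$
\|\sqrt{\rho_0}\,(u_0^n-u_0)\|\to0. \tag{12}
$$
On the torus this is clear. Under (A) it follows from $\dot H^\sigma\subset L^{2/(1-\sigma)}$ and $\rho_0\in L^1\cap L^\infty$. Under (B) we have $u_0\in L^2$. Indeed, its high frequencies lie in $L^2$, so its low frequencies have finite $\|\cdot\|_{\rho_0}$ norm and lie in $H^1$.

**Density.** On the plane, first replace $\rho_0$ outside $B_{1/\varepsilon_n}$ by $0$ in case (A) and by $M$ in case (B). Then, on either domain, mollify at scale $\varepsilon_n$ and add $\varepsilon_n$. Call the result $\rho_0^n$. By dominated convergence we can choose $\varepsilon_n\le1/n$ with $\int|\rho_0^n-\rho_0||u_0^n|^2\le1/n$. The initial energies then tend to $E_0$.

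**Viscosity, in case (II).** By a partition of unity, choose $\varphi_0\in C^{1+\gamma}(\mathbb T^2)$ with $D_0=\{\varphi_0>0\}$ and $\nabla\varphi_0\ne0$ on $\{\varphi_0=0\}=\partial D_0$. After multiplying it by a large constant, its mollifications satisfy, for large $n$,
$$
|\nabla\varphi_0^n|\ge1\quad\text{on }\{|\varphi_0^n|\le2\}.
$$
Fix a smooth $\Theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $\theta_0^n=\Theta(n\varphi_0^n)$.

Extend the two pieces of $\nu_0$ to $\mathbb T^2$, keeping the bounds $L$ and $\delta$. Mollify them to get $\nu^n_{\rm in}$ and $\nu^n_{\rm out}$, and set
$$
\nu_0^n=\theta_0^n\nu^n_{\rm in}+(1-\theta_0^n)\nu^n_{\rm out}.
$$
Then $\theta_0^n\to\mathbf 1_{D_0}$ and $\nu_0^n\to\nu_0$ a.e., and
$$
|\nu_0^n|\le\delta,\qquad |\nu_0^n(x)-\nu_0^n(y)|\le L|x-y|^\gamma+|\theta_0^n(x)-\theta_0^n(y)|. \tag{13}
$$

Until Section 5 we work with the smooth solutions for these data and omit $n$. All constants are independent of $n$.

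### 3.3 Integrability of the force

Put $g=\|\rho\dot u\|_{2/(1-\gamma)}$ and $\eta=(\sigma-\gamma)/2$.

**Lemma 5.** *For every $T<\infty$, $\int_0^Tt^{1-\eta}g^2\le C_T$. On the torus, $\int_0^{T^*}g\le K_0$, with $K_0$ independent of $\delta$.*

*Proof.* We claim that, for $t\le T$ and $2\le q<\infty$,
$$
\|\rho\dot u\|_q\le C_T(b+c). \tag{14}
$$
On the torus, mass is conserved and $\int\rho\dot u=0$. So (10) even gives $\|\rho\dot u\|_q\le Cc$ for all times.

On the plane, let $\varrho=\rho-\varepsilon_n$ in case (A) and $\varrho=\rho$ in case (B). This function is transported. For Lipschitz $\lambda$ with $\varrho\lambda$ compactly supported, $\frac d{dt}\int\varrho\lambda^2=2\int\varrho\lambda\,u\cdot\nabla\lambda$. Hence
$$
\Big|\,\|\sqrt{\varrho(t)}\,\lambda\|-\|\sqrt{\varrho(0)}\,\lambda\|\,\Big|\le Ct\|\nabla\lambda\|_\infty .
$$
The choice $\lambda=|x|$ propagates (A). The choice $\lambda=(R-|x-x_0|)_+$ shows that initial mass $c_0$ in $B_{R_0}(x_0)$ leaves mass at least $c_0/4$ in $B_R(x_0)$ up to time $T$. Here $R$ is large and independent of $x_0$. Thus (11) holds for $\varrho(t)$, uniformly for $t\le T$. Since $\varepsilon_n\|f\|_q\le C\|f\|_\rho$, it also holds for $\rho(t)$. This proves (14).

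Let $\beta=(\gamma+\sigma)/2$ and $q=2\beta/(\beta-\gamma)$. Hölder's inequality gives $g\le C_Tb^{1-\beta}(b+c)^\beta$, that is,
$$
t^{1-\eta}g^2\le C_T\big(t^{1-\sigma}b^2\big)^{1-\beta}\big(t^{2-\sigma}(b+c)^2\big)^\beta .
$$
Proposition 3 gives the first claim, and hence a bound for $\int_0^1g$. On the torus $g\le Cc$, and since $\sigma<1$,
$$
\int_1^\infty g\le C\Big(\int_1^\infty t^{\sigma-2}\Big)^{1/2}\Big(\int t^{2-\sigma}c^2\Big)^{1/2}\le C.\qquad∎
$$

In case (I) we have $\omega=G$. So (5), (6) and Morrey's inequality already give
$$
\|\nabla u\|_\infty+[\nabla u]_\gamma\le C(a+g). \tag{15}
$$

## 4. The viscosity jump

In this section $\Omega=\mathbb T^2$. The key observation is that, for real $\varphi\in C^1$ and complex $H\in C^1(\mathbb R)$, the chain rule gives
$$
\mathcal B\big(H'(\varphi)\,\bar\partial\varphi\big)=\mathcal B\bar\partial\big(H(\varphi)\big)=H'(\varphi)\,\partial\varphi. \tag{16}
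$$
So $\mathcal B$ is explicit on layered functions, however steep the layers are.

**Lemma 6.** *Let $\varphi$ be smooth and real, with $|\nabla\varphi|\le\Lambda$ everywhere and $|\nabla\varphi|\ge1/\Lambda$ on $\{|\varphi|\le2\}$. Let $\theta=\Theta(n\varphi)$, and define*
$$
d(x,y)=|x-y|^\gamma+|\theta(x)-\theta(y)|,\qquad [f]_d=\sup_{x\ne y}\frac{|f(x)-f(y)|}{d(x,y)},\qquad N=1+[\nabla\varphi]_d .
$$
*For smooth complex $f$, put $\Gamma=[f]_d+N\|f\|_\infty$. Then, for $0<r\le1$,*
$$
[\mathcal Bf]_d\le C\Gamma,\qquad \|\mathcal Bf\|_\infty\le\|f\|_\infty+Cr^\gamma\Gamma+Cr^{-1}\|f\|, \tag{17}
$$
*where $C$ depends only on $\gamma$ and $\Lambda$.*

*Proof.* **Splitting $f$.** Let $\zeta=\bar\partial\varphi$, so that $\bar\zeta=\partial\varphi$. Fix a Lipschitz $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Write
$$
f=f_\flat+\kappa\zeta,\qquad f_\flat=(1-\chi(\varphi))f,\qquad \kappa=\frac{\chi(\varphi)}{\zeta}f .
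$$
The factor $\chi(\varphi)/\zeta$ is a bounded Lipschitz function of $(\varphi,\zeta)$. Hence
$$
[\kappa]_d+[\kappa\bar\zeta]_d\le C\Gamma,\qquad |\kappa\bar\zeta|\le|f|.
$$
We also have $[f_\flat]_\gamma\le C\Gamma$. For pairs with $\theta(x)=\theta(y)$ this is the product rule. For other pairs, a shortest segment from $x$ to $y$ meets $\{|\varphi|\le1\}$, so $1-\chi(\varphi)\le C|x-y|$ at both ends.

Put $R=\mathcal Bf-\kappa\bar\zeta$. Then $\|R\|\le2\|f\|$ and $\|R\|_\infty\le r^\gamma[R]_\gamma+Cr^{-1}\|R\|$. So (17) follows once we prove
$$
[R]_\gamma\le C\Gamma. \tag{18}
$$

**Freezing the coefficient.** Apply McShane's extension to the real and imaginary parts of $\kappa$, viewed as functions on the graph of $\theta$. This gives $\kappa(y)=k(y,\theta(y))$, where $k$ is defined on $\mathbb T^2\times[0,1]$ and
$$
|k(x,\lambda)-k(y,\lambda')|\le C\Gamma\big(|x-y|^\gamma+|\lambda-\lambda'|\big).
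$$
Fix $x$ and put $\kappa_x(y)=k(x,\theta(y))$. This is a continuous function of $\varphi(y)$, so (16) gives $\mathcal B(\kappa_x\zeta)=\kappa_x\bar\zeta$. Therefore
$$
R=\mathcal Be_x-(\kappa-\kappa_x)\bar\zeta,\qquad e_x:=f_\flat-f_\flat(x)+(\kappa-\kappa_x)\zeta,
$$
and
$$
|e_x(y)|+|(\kappa-\kappa_x)(y)|\le C\Gamma|x-y|^\gamma\quad\text{for all }y.
$$

**Mean oscillation.** Let $r\le1/8$. On $B_r(x)$, the term $(\kappa-\kappa_x)\bar\zeta$ is bounded by $C\Gamma r^\gamma$. Split $e_x$ into its parts inside and outside $B_{2r}(x)$.

The inner part, and hence its transform, has $L^2$ norm at most $C\Gamma r^{1+\gamma}$.

The kernel of $\mathcal B$ is a second derivative of the Green function, so its gradient is $O(|y|^{-3})$. On $B_r(x)$, the transform of the outer part therefore has gradient at most
$$
C\Gamma\int_{|y|>2r}|y|^{\gamma-3}\,dy\le C\Gamma r^{\gamma-1}.
$$
Thus $R$ has mean oscillation at most $C\Gamma r^\gamma$ on $B_r(x)$. Campanato's criterion gives (18). ∎

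We apply the lemma with $\varphi(t)=\varphi_0^n\circ X(t)^{-1}$, so that $\theta$ is transported too.

**Proposition 7.** *If $\delta$ is small enough, with the dependence stated in the Theorem, then on $[0,T^*)$*
$$
\|\nabla u\|_\infty+[\nabla u]_d+\|P_1\|_\infty\le Cg. \tag{19}
$$

*Proof.* Both $G$ and $\mathcal BG$ have mean zero. By (6) and Morrey's inequality,
$$
\|G\|_\infty+\|\mathcal BG\|_\infty+[G]_\gamma\le C_0g,\qquad C_0=C_0(\gamma)\ge1.
$$
Let $K=3C_0K_0+1$, and work on the maximal interval where $\int_0^t\|\nabla u\|_\infty\le K$. Below, $C$ may depend on $K,L,\varphi_0,\gamma$, but not on $\delta$.

On this interval $X(t)$ is bi-Lipschitz with constant $e^K$. So Lemma 6 applies with $\Lambda\le C$, and the flow changes $d$ by at most a constant factor. In particular (13) gives $[\nu]_d\le C$.

**The Hölder bound.** By (5) and (17),
$$
[s]_d\le C\big([\omega]_d+N\|\nabla u\|_\infty\big),\qquad [\omega]_d\le C\big(g+\delta[s]_d+N\|\nabla u\|_\infty\big).
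$$
For small $\delta$ we absorb $\delta[s]_d$ and obtain $[\nabla u]_d\le C(g+N\|\nabla u\|_\infty)$.

Integrating $D_t\nabla\varphi=-\nabla u^T\nabla\varphi$ along pairs of trajectories gives
$$
N(t)\le C+C\int_0^t\big([\nabla u]_d+N\|\nabla u\|_\infty\big)\le C+C\int_0^t\big(g+N\|\nabla u\|_\infty\big).
$$
Gronwall's lemma yields $N\le C$. Thus $[\nabla u]_d\le Cm$, where $m=g+\|\nabla u\|_\infty$.

**The Lipschitz bound.** Use (17) with $r=\delta^{1/2}$, first for $f=\nu s$ and then for $f=\operatorname{Im}\mathcal B(\nu s)$. Each time $\Gamma\le Cm$ and $\|f\|\le C\delta m$. Starting from $\|\nu s\|_\infty\le C\delta m$, we obtain successively
$$
\|\mathcal B(\nu s)\|_\infty\le C\delta^{\gamma/2}m,\qquad \|\mathcal B\operatorname{Im}\mathcal B(\nu s)\|_\infty\le C\delta^{\gamma/2}m.
$$
By (5),
$$
\|\nabla u\|_\infty\le C_0g+C\delta^{\gamma/2}\big(g+\|\nabla u\|_\infty\big).
$$
Choose $\delta$ so that also $C\delta^{\gamma/2}\le\frac12$. Then $\|\nabla u\|_\infty\le3C_0g$, so $\int_0^t\|\nabla u\|_\infty\le K-1$. The interval is therefore all of $[0,T^*)$. Since $m\le Cg$, (19) follows. ∎

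## 5. Existence

Put $h=C(a+b+g)$, and set $\theta=0$ in case (I). By (6), (15), (19), Proposition 3 and Lemma 5, the smooth solutions satisfy
$$
\begin{gathered}
\|\nabla u\|_\infty+\|P_1\|_\infty+\|\nabla P_2\|\le h,\qquad \int_0^Tt^{1-\eta}h^2\le C_T,\\
|\nabla u(x)-\nabla u(y)|\le h\,\big(|x-y|^\gamma+|\theta(x)-\theta(y)|\big).
\end{gathered} \tag{20}
$$
Also $\|\dot u\|^2\le b^2/\varepsilon_n$. So Proposition 1 shows that they are global. We now restore the index $n$ and pass to subsequences.

**Compactness.** By (10), (11) and Proposition 3, for $0<\tau<T$:

- $u^n$ is bounded in $L^2(0,T;H^1_{\rm loc})$ and in $L^\infty(\tau,T;H^1_{\rm loc})$;
- $\dot u^n$ is bounded in $L^2(\tau,T;H^1_{\rm loc})$.

With (20), $\partial_tu^n=\dot u^n-u^n\cdot\nabla u^n$ is bounded in $L^2(\tau,T;L^2_{\rm loc})$. Rellich's theorem gives $u^n\to u$ in $L^2_{\rm loc}((0,\infty)\times\Omega)$, and then $\dot u^n\rightharpoonup\dot u$ there.

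The Lipschitz bound in (20), with $\int_0^\tau h^n\le C\tau^{\eta/2}$, improves this to convergence in $L^1(0,T;L^\infty_{\rm loc})$. Hence the flows and their inverses converge locally uniformly to $X$ and $X^{-1}$, where $X$ is the flow of $u$. All these maps preserve measure. Therefore, boundedly and in $L^1_{\rm loc}$,
$$
\rho^n\to\rho:=\rho_0\circ X^{-1},\qquad \mu^n\to\mu:=\mu_0\circ X^{-1},
$$
and $\theta^n\to\theta:=\mathbf 1_{D(t)}$ in case (II).

**The limit.** These convergences allow passage to the limit in the weak formulation. The contribution of $(0,\tau)$ is uniformly small by the energy bound. Lower semicontinuity gives (2) and (3).

Take weak limits also of $h^n$, $P_1^n$ and $P_2^n$, the last normalized to have mean zero on a fixed ball. Then (20) holds a.e. for the limit, and
$$
\rho\dot u=\operatorname{div}(\mu\mathbb Du-PI),\qquad P=P_1+P_2.
$$
Since $h\in L^1(0,T)$ and $\theta$ is constant on each phase, properties 1–3 follow.

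**The interface.** On $D_0$ we have $\partial_t\nabla X=(\nabla u\circ X)\nabla X$. By (20) and Gronwall's lemma,
$$
\|\nabla X(t)-\nabla X(t')\|_{C^\gamma(\overline{D_0})}\le C_T\int_{t'}^th,\qquad 0\le t'\le t\le T.
$$
Compose the bi-Lipschitz map $X(t)$ with a regular $C^{1+\gamma}$ parametrization of $\partial D_0$. The result is an injective regular parametrization of $\partial D(t)$, continuous in time with values in $C^{1+\gamma}$. This is property 4.

## 6. Uniqueness

Mark the solution just constructed with tildes, and keep $h$ for its majorant in (20). Let $(\rho,\mu,u)$ be any solution in the uniqueness class with the same data, and let $X$ be its flow. We work on $(0,T)$. Constants may depend on $T$ and on both solutions.

Since $\nabla u\in L^1(0,T;L^\infty)$, we have $\rho\circ X=\rho_0$, $\mu\circ X=\mu_0$ and $\partial_t(u\circ X)=\dot u\circ X$. For a.e. $t$ and all divergence-free test fields $v$,
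$$
\int\rho\dot u\cdot v+\int\mu\,\mathbb Du:\nabla v=0. \tag{21}
$$

**Step 1: the initial trace.** The function $t\mapsto\sqrt{\rho_0}\,u\circ X$ is locally absolutely continuous in $L^2$ for $t>0$. By (2), its norm is at most $\|\sqrt{\rho_0}\,u_0\|$.

The weak formulation and $X(t)\to\mathrm{id}$ give $\int\rho_0(u\circ X)\cdot v\to\int\rho_0u_0\cdot v$ as $t\to0$, for divergence-free test fields $v$. By (12) this extends to $v=u_0$. Expanding the square gives
$$
\|\sqrt{\rho_0}\,(u\circ X-u_0)\|\to0\qquad(t\to0). \tag{22}
$$
The same holds for $\tilde u\circ\tilde X$.

**Step 2: the difference.** Define
$$
\Phi=\tilde X\circ X^{-1}=\mathrm{id}+\xi,\qquad U=\tilde u\circ\Phi,\qquad w=U-u,\qquad W(t)=\int_0^t\|\nabla w\|^2.
$$
On the torus we lift the flows to $\mathbb R^2$, so $\xi$ is periodic. The maps $\Phi(t)$ are uniformly bi-Lipschitz and preserve measure. Moreover,
$$
\tilde\rho\circ\Phi=\rho,\qquad \tilde\mu\circ\Phi=\mu,\qquad D_tU=\dot{\tilde u}\circ\Phi,\qquad D_t\xi=w.
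$$
Here $D_t$ follows $u$, while $\dot{\tilde u}=\partial_t\tilde u+\tilde u\cdot\nabla\tilde u$. Since $\xi\circ X=\int_0^tw\circ X$,
$$
\|\nabla\xi\|\le C\sqrt{tW}. \tag{23}
$$

In two dimensions $(\nabla\Phi)^{-1}=I+\operatorname{adj}\nabla\xi$. Test the equation of $\tilde u$ with $v\circ\Phi^{-1}$, where $v$ is a divergence-free test field, and change variables:
$$
\int\rho D_tU\cdot v+\int\mu\,(\mathbb D\tilde u\circ\Phi):\big(\nabla v\,(I+\operatorname{adj}\nabla\xi)\big)=\int(\tilde P\circ\Phi)\{v,\xi\}.
$$
Subtract (21), and use $\nabla\tilde u\circ\Phi=\nabla U-(\nabla\tilde u\circ\Phi)\nabla\xi$. Bound $\nabla\tilde u$ and $\tilde P_1$ by (20), and apply (4) to $\tilde P_2\circ\Phi$. We get
$$
\Big|\int\rho D_tw\cdot v+\int\mu\,\mathbb Dw:\nabla v\Big|\le Ch\sqrt{tW}\,\|\nabla v\|. \tag{24}
$$
By density, (24) holds for every divergence-free $v$ with $\|v\|_{\rho(t)}<\infty$. On the plane this uses Lemma 4, which applies because the bi-Lipschitz map $X(t)$ preserves (A) and (B).

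**Step 3: the divergence of $w$.** The identity $\operatorname{div}\tilde u=0$ becomes
$$
\operatorname{div}w=-\{U,\xi\}.
$$
By (4) there is $\psi$ with $\Delta\psi=\operatorname{div}w$ and $\nabla\psi\in L^2$. By (23),
$$
\|\nabla\psi\|\le C\tilde a\sqrt{tW},\qquad \|\nabla^2\psi\|=\|\{U,\xi\}\|\le Ch\sqrt{tW}. \tag{25}
$$

To differentiate $\nabla\psi$ in time, pull its equation back by $X$. For all test functions $f$,
$$
\int\mathcal A\,\nabla(\psi\circ X)\cdot\nabla f=\int f\,\{U\circ X,\xi\circ X\},\qquad \mathcal A=(\nabla X)^{-1}(\nabla X)^{-T}.
$$
The matrix $\mathcal A$ is uniformly elliptic, and $\|\mathcal A(t)-\mathcal A(t')\|_\infty\le C\int_{t'}^t\|\nabla u\|_\infty$. The time derivatives of $\nabla(U\circ X)$ and $\nabla(\xi\circ X)$ have $L^2$ norms at most $C\tilde c$ and $C\|\nabla w\|$ respectively.

Subtract the equations at two times, and use (4) and ellipticity. It follows that $(\nabla\psi)\circ X=(\nabla X)^{-T}\nabla(\psi\circ X)$ is locally absolutely continuous in $L^2$ for $t>0$, with
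$$
\|D_t\nabla\psi\|\le C\big(\tilde a\|\nabla u\|_\infty+\tilde c\big)\sqrt{tW}+C\tilde a\|\nabla w\|. \tag{26}
$$

**Step 4: Gronwall's lemma.** The field $z=w-\nabla\psi$ is admissible in (24). Also $\sqrt{\rho_0}\,z\circ X$ is locally absolutely continuous in $L^2$ for $t>0$. Taking $v=z$ and using (25), we find
$$
\frac d{dt}\|\sqrt\rho\,z\|^2+\|\nabla z\|^2\le Ch\sqrt{tW}\,\|\nabla z\|+C\|\sqrt\rho\,z\|\,\|D_t\nabla\psi\|.
$$
Moreover $W'=\|\nabla w\|^2\le2\|\nabla z\|^2+Cth^2W$. By (26) and Young's inequality, $\mathcal E=\|\sqrt\rho\,z\|^2+\frac18W$ satisfies
$$
\mathcal E'\le C\Big(th^2+\tilde a^2+\sqrt t\,\tilde a\,\|\nabla u\|_\infty+\sqrt t\,\tilde c\Big)\mathcal E .
$$
The coefficient is integrable on $(0,T)$. For its first two terms use (20) and (2). For the last two, (3) gives
$$
\sqrt t\,\tilde a\le Ct^{\sigma/2},\qquad \int_0^T\sqrt t\,\tilde c\le\Big(\int_0^Tt^{\sigma-1}\Big)^{1/2}\Big(\int_0^Tt^{2-\sigma}\tilde c^{\,2}\Big)^{1/2}<\infty.
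$$

By (22) and (25), $\mathcal E(0+)=0$. Hence $\mathcal E=0$, so $\nabla w=0$, $\nabla\psi=0$ and $\sqrt\rho\,w=0$. Since $\rho\not\equiv0$, we get $w=0$. Then $\xi=0$ and the two solutions coincide. This completes the proof of the Theorem. ∎

## Appendix: smooth solutions

We recall the standard energy proof of Proposition 1; see [AKM] for the method. Suppose $\varepsilon\le\rho,\mu\le1/\varepsilon$. For $m\ge2$ let
$$
y_m=1+\|\sqrt\rho\,u\|^2+\sum_{|\alpha|\le m}\|\sqrt\mu\,\mathbb D\partial^\alpha u\|^2+\|\nabla(\rho,\mu)\|_{H^m}^2.
$$
Here $\partial^\alpha$ denotes ordinary spatial derivatives, and constants may depend on $m$, $\varepsilon$ and $\|\nabla(\rho,\mu)\|_\infty$. Differentiating the momentum equation gives
$$
\rho\,\partial^\alpha u_t-\operatorname{div}(\mu\mathbb D\partial^\alpha u)+\nabla\partial^\alpha P=\operatorname{div}([\partial^\alpha,\mu]\mathbb Du)-\rho\,\partial^\alpha(u\cdot\nabla u)-[\partial^\alpha,\rho]\dot u.
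$$
By Moser's inequalities, the first two terms on the right have $L^2$ norm at most $C(1+\|u\|_{W^{1,\infty}})\sqrt{y_m}$.

The last term is a sum of products $\nabla^{j+1}\rho\,\nabla^l\dot u$ with $j+l\le m-1$. For $j=0$ their norm is at most $C\|\dot u\|_{H^{m-1}}$. For $j\ge1$, the Gagliardo–Nirenberg inequalities bound it by
$$
C\|\nabla^{j+1}\rho\|_{2m/j}\|\dot u\|_{H^{m-j}}\le C\big(\sqrt{y_m}\,\|\dot u\|\big)^{j/m}\|\dot u\|_{H^m}^{1-j/m}.
$$
In both cases this is at most an arbitrarily small multiple of $\|\dot u\|_{H^m}$, plus $C\|\dot u\|\sqrt{y_m}$. Also $\|\dot u\|_{H^m}\le\|u_t\|_{H^m}+C\|u\|_\infty\sqrt{y_m}$.

Test with $\partial^\alpha u_t$, sum over $\alpha$, and add the energy identity and the usual transport estimates for $\rho$ and $\mu$. This gives
$$
y_m'+\varepsilon\|u_t\|_{H^m}^2\le C\big(1+\|u\|_{W^{1,\infty}}^2+\|\dot u\|^2\big)y_m. \tag{27}
$$

The same computation applies to the semi-Galerkin scheme. There the transport equations are solved exactly, and the momentum equation is projected onto divergence-free fields with frequencies in a large ball. Testing with $u_t$ bounds $\|\dot u\|$ by a function of $y_2$. So (27) bounds every $y_m$ on a time interval independent of $m$ and of the truncation. Local compactness gives a solution, and time regularity follows from the equations.

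If $\int_0^{T^*}(\|\nabla u\|_\infty^2+\|\dot u\|^2)<\infty$ with $T^*<\infty$, then $\nabla(\rho,\mu)$ stays bounded by transport. Since $\|u\|_\infty\le C(\|u\|+\|\nabla u\|_\infty)$, (27) bounds every $y_m$ up to $T^*$. The solution therefore continues.

Finally, on $\mathbb R^2$ let $\rho_\infty$ be the value of $\rho$ at infinity. Then
$$
-\Delta P=\operatorname{div}\big((\rho-\rho_\infty)\dot u\big)+\rho_\infty\operatorname{div}\operatorname{div}(u\otimes u).
$$
Since $\rho-\rho_\infty$ has compact support, $P$ and its derivatives are bounded. ∎
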